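\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\CA}{C_{\mathrm A}}

\title[Pointwise Hardy inequalities and Lipschitz truncation]
{Self-improvement of weighted pointwise Hardy inequalities by Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eriksson-Bique, Lehrb\"ack and
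V\"ah\"akangas that the exponent in a weighted pointwise Hardy inequality can
be lowered. The assumed inequality is applied once, to an average of Lipschitz
truncations, and no curves have to be constructed. The argument also shows that
the weight need not satisfy a Poincar\'e inequality with a smaller exponent.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e inequalities, Hardy inequalities and uniform fatness are known to
survive a small decrease of their exponent; see \cite{BMS,KeZ,KoZ,Lewis} for the
original results and \cite{SEB,EV,KLVZ,LTV} for later approaches. This note
concerns the pointwise $(p,w)$-Hardy inequality
\begin{equation}\label{e.intro}
|u(x)|\le C\,d(x,\Omega^c)\sup_{0<r<\kappa d(x,\Omega^c)}
\biggl(\frac1{w(B(x,r))}\int_{B(x,r)}g^p w\,d\mu\biggr)^{1/p},\qquad x\in\Omega,
\end{equation}
for Lipschitz functions $u$ that vanish outside an open subset $\Omega$ of a
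metric measure space $X$, and for their bounded upper gradients $g$.
Eriksson-Bique, Lehrb\"ack and V\"ah\"akangas \cite[Theorem~7.4]{ELV} proved that
\eqref{e.intro} implies the same inequality with some exponent $q<p$, provided that
$w$ is a semilocally doubling $p_0$-Poincar\'e weight for some $p_0<p$. Our purpose
is to give a simpler proof of this result, which is Theorem~\ref{t.main} below.

The proof in \cite{ELV}, like that of the unweighted case in \cite{EV}, translates
\eqref{e.intro} into the existence of curves with small integrals, and encodes this
property in an extremal function $\alpha$. A recursive inequality for $\alpha$ is
then obtained by choosing a curve and a level, and replacing possibly infinitely
many arcs of the curve while keeping its length under control. These steps are not
needed here. We fix one pair $(u,g)$ and let $A$ be its best constant in the
pointwise Hardy and Poincar\'e inequalities with exponent $q$. After $|u|$ is cut
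off at height $|u(x)|$, it is $CA\lambda$-Lipschitz on the set where a maximal
function of $g$ is at most $\lambda$. We extend it from this set for
$\lambda=2,4,\dots,2^k$ and insert the average of the extensions in
\eqref{e.intro}. For $p-q\le 1/k$ the outcome is
\[
A\le C2^k+Ck^{\frac1p-1}A,
\]
and this bounds $A$ when $k$ is large.

The tools come from earlier work. Averaging Lipschitz truncations over $k$ levels
to gain a negative power of $k$ is an idea of Keith and Zhong \cite{KeZ}, and a
version with McShane extensions is due to Kinnunen, Lehrb\"ack, V\"ah\"akangas and
Zhong \cite{KLVZ}. Koskela and Zhong \cite{KoZ} used Lipschitz truncation to improve
integral Hardy inequalities. Absorption for pointwise estimates is the strategy of
\cite{SEB,EV,ELV}. Those papers also contain versions of our Lemmas~\ref{l.level}
and~\ref{l.approx}, and the computation in Step~3 of Lemma~\ref{l.key} has a close
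counterpart in \cite{EV,ELV}. Our contribution is the observation that the averaging
can be run directly on the best pointwise constant of a single pair $(u,g)$, with
the cut-off taking care of localization. This avoids both the curve constructions
of \cite{SEB,EV,ELV} and the estimates for sharp maximal functions in
\cite{KeZ,KLVZ}.

Section~\ref{s.notation} lists the three textbook facts that we use; everything
else is proved. Section~\ref{s.weights} contains two lemmas on maximal functions.
The truncations are averaged in Section~\ref{s.truncation}, and the main theorem
follows in Section~\ref{s.hardy}. In Section~\ref{s.application} we apply the same
argument to the case $p_0=p$, which is not covered in \cite{ELV}.

\section{Notation and auxiliary results}\label{s.notation}

Throughout, $(X,d)$ is a metric space with a Borel measure $\mu$, and
$\Omega\subsetneq X$ is a nonempty open set. In \cite{ELV} the space is also
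quasiconvex and $\mu$ is doubling, but we use neither property. We write
$\Omega^c=X\setminus\Omega$ and $\delta(x)=d(x,\Omega^c)$. Balls $B=B(x,r)$ are open
and come with a given center and radius, and $5B=B(x,5r)$. The class
$\Lip_0(\Omega)$ consists of the Lipschitz functions $u\colon X\to\R$ with $u=0$ in
$\Omega^c$. Curves are rectifiable and parametrized by arc length. An \emph{upper
gradient} of $u$ is a Borel function $g\ge0$ such that
$|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a curve from $x$ to $y$.

We take the following facts for granted.
\begin{itemize}
\item \emph{McShane extension} \cite[Theorem~6.2]{Hei}. A real-valued $L$-Lipschitz
function on a subset of $X$ has an $L$-Lipschitz extension to $X$.
\item \emph{Covering lemma} \cite[Theorem~1.2]{Hei}. A family of balls with bounded
radii has a pairwise disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover
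the union of the family.
\item \emph{Outer regularity} \cite[Theorem~1.1]{Bil}. If $\sigma$ is a finite Borel
measure on a metric space, $S$ is a Borel set and $\eps>0$, then
$\sigma(U\setminus S)<\eps$ for some open $U\supset S$.
\end{itemize}

We also need a standard gluing property of upper gradients.

\begin{lemma}\label{l.glue}
Suppose that $f,v\in\Lip_0(\Omega)$ agree outside an open set $E\subset\Omega$ and
that $v$ is $L$-Lipschitz. If $b\ge0$ and $f$ has a bounded upper gradient $g$ with
$g\le b$ in $\Omega\setminus E$, then $b+L\one_E$ is an upper gradient of $v$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve. The functions $v\circ\gamma$ and $f\circ\gamma$ are
Lipschitz, with $|(v\circ\gamma)'|\le L$ and $|(f\circ\gamma)'|\le g\circ\gamma$
almost everywhere. Two Lipschitz functions on an interval have the same derivative
at almost every point where they agree. Hence $(v\circ\gamma)'=0$ almost everywhere
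in $\gamma^{-1}(\Omega^c)$, and $|(v\circ\gamma)'|=|(f\circ\gamma)'|\le b$ almost
everywhere in $\gamma^{-1}(\Omega\setminus E)$. Integration gives the claim.
\end{proof}

\section{Weights and restricted maximal functions}\label{s.weights}

\begin{definition}
A \emph{weight for $\Omega$} is a Borel function $w\ge0$ on $X$ that is integrable
over balls and positive almost everywhere in $\Omega$. We put $w(E)=\int_E w\,d\mu$.
The weight is \emph{semilocally doubling} if to each $\kappa>0$ there corresponds
$D(w,\kappa)\ge1$ with
\[
0<w(B(x,r))\le D(w,\kappa)\,w(B(x,r/2)),\qquad x\in\Omega,\quad 0<r\le\kappa\delta(x).
\]
\end{definition}

From now on $w$ is a semilocally doubling weight for $\Omega$. For a bounded Borel
function $g\ge0$, an exponent $1\le p<\infty$ and $R>0$, let
\[
\M_p^R g(x)=\sup_{0<r<R}\biggl(\frac1{w(B(x,r))}\int_{B(x,r)}g^pw\,d\mu\biggr)^{1/p},
\qquad x\in\Omega.
\]
This quantity is sublinear in $g$ and nondecreasing in $p$ and $R$. If $g$ is lower
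semicontinuous, then $g\le\M_p^Rg$ at every point of $\Omega$. We fix a number
$\kappa>1$ and set $D=D(w,15\kappa)^3$, so that
\begin{equation}\label{e.doubling}
w(B(x,5r))\le D\,w(B(x,r)),\qquad x\in\Omega,\quad 0<r\le3\kappa\delta(x).
\end{equation}

The first lemma is a local weak type estimate; compare \cite[Lemma~2.3]{SEB} and
\cite[Lemma~3.4]{ELV}. We test against the measure of an enlarged ball, as is
customary for nondoubling measures \cite{NTV}, and so avoid a division into cases.

\begin{lemma}\label{l.level}
Let $1\le q<\infty$ and $R>0$, let $g\ge0$ be a bounded Borel function, and write
$\rho(y)=\min\{3\delta(y),R\}$. For every $\lambda\ge1$ there is an open set
$E_\lambda\subset\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] $\M_q^{\kappa\rho(y)}g(y)\le D\lambda$ for every
$y\in\Omega\setminus E_\lambda$.
\item[(b)] We have $x\notin E_\lambda$ and
$\M_1^{\kappa R}\one_{E_\lambda}(x)\le D\lambda^{-q}$ whenever
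\begin{equation}\label{e.base}
\delta(x)\ge R\qquad\text{and}\qquad\M_q^{3\kappa R}g(x)\le1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Call a ball $B=B(y,s)$ \emph{bad} if $y\in\Omega$, $0<s<\kappa\rho(y)$ and
$\int_Bg^qw\,d\mu>\lambda^qw(5B)$. Let $E_\lambda$ be the set of points of $\Omega$
that lie in a bad ball. No bad ball is centered in $\Omega\setminus E_\lambda$, so
(a) follows from \eqref{e.doubling}.

Let $x$ satisfy \eqref{e.base} and let $0<r<\kappa R$. A bad ball $B=B(y,s)$ that
meets $B(x,r)$ has radius $s<r$. Otherwise $B\subset B(x,3s)\subset5B$, and since
$3s<3\kappa R$, we would have $\int_Bg^qw\,d\mu\le w(B(x,3s))\le w(5B)$. As $r$ can
be arbitrarily small, it follows that $x\notin E_\lambda$. The covering lemma,
applied to the bad balls that meet $B(x,r)$, gives disjoint bad balls
$B_i\subset B(x,3r)$, countably many since $w(B_i)>0$, such that
\begin{align*}
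w(E_\lambda\cap B(x,r))\le\sum_iw(5B_i)&\le\lambda^{-q}\int_{B(x,3r)}g^qw\,d\mu\\
&\le\lambda^{-q}w(B(x,3r))\le D\lambda^{-q}w(B(x,r)).\qedhere
\end{align*}
\end{proof}

The second lemma allows us to work with lower semicontinuous upper gradients;
compare \cite[Lemma~3.7]{SEB} and \cite[Lemma~3.5]{ELV}.

\begin{lemma}\label{l.approx}
Let $1\le q<\infty$, $x\in\Omega$ and $R,\eps>0$. If $g$ is a bounded upper gradient
of $u$, then $u$ has a bounded lower semicontinuous upper gradient
$\tilde g\ge\eps$ with $\M_q^R\tilde g(x)\le\M_q^Rg(x)+2\eps$.
\end{lemma}

\begin{proof}
On $Y=X\setminus\{x\}$ consider the Borel measure
\[
d\sigma(y)=\frac{w(y)\,d\mu(y)}{w(B(x,d(x,y)))}.
\]
For $y\in B(x,r)$ the denominator is at most $w(B(x,r))$, and so
$\M_q^R\one_S(x)\le\sigma(S)^{1/q}$ for all Borel sets $S\subset Y$. Choose $n\in\N$
with $g\le n\eps$, and let $S_j=\{y\in Y\mid g(y)>j\eps\}$ for $j=1,\dots,n$. The
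measure $\sigma$ is finite on the open annuli $\{y\mid 1/i<d(x,y)<i\}$, $i\in\N$,
which cover $Y$. Using outer regularity in each annulus and taking unions, we find
open sets $U_j$ with $S_j\subset U_j\subset Y$ and
$\sigma(U_j\setminus S_j)\le n^{-q}$. The function
$\tilde g=\eps+\eps\sum_{j=1}^n\one_{U_j}$ is lower semicontinuous, and
\[
g\le\tilde g\quad\text{in }Y,\qquad
\tilde g\le g+\eps+\eps\sum_{j=1}^n\one_{U_j\setminus S_j}\quad\text{in }X.
\]
The second inequality gives the bound for $\M_q^R\tilde g(x)$. The first shows that
$\tilde g$ is an upper gradient of $u$, since the part of a curve between its first
and last visits to $x$ can be discarded.
\end{proof}

\section{Averages of Lipschitz truncations}\label{s.truncation}

The following number is the quantity to be absorbed.

\begin{definition}
Let $1\le q<\infty$ and let $g$ be a bounded upper gradient of $u\in\Lip_0(\Omega)$.
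We denote by $A_q(u,g)$ the infimum of the numbers $A\ge0$ such that
\begin{equation}\label{e.AH}
|u(x)|\le A\,\delta(x)\,\M_q^{3\kappa\delta(x)}g(x)
\end{equation}
for all $x\in\Omega$, and
\begin{equation}\label{e.AP}
|u(x)-u(y)|\le A\,d(x,y)\bigl(\M_q^{3\kappa d(x,y)}g(x)+\M_q^{3\kappa d(x,y)}g(y)\bigr)
\end{equation}
for all $x,y\in\Omega$ with $0<d(x,y)<\delta(x)/(3\kappa)$.
\end{definition}

If $u$ is $L$-Lipschitz and $g\ge\eps>0$, then $A_q(u,g)\le L/\eps<\infty$.
Multiplying $u$ and $g$ by the same positive number does not change $A_q(u,g)$. If
$\varphi\colon\R\to\R$ is $1$-Lipschitz and $\varphi(0)=0$, then $g$ is an upper
gradient of $\varphi\circ u\in\Lip_0(\Omega)$, and
$A_q(\varphi\circ u,g)\le A_q(u,g)$.

The next lemma is the core of the proof. It trades an upper gradient controlled
with exponent $q$ for one controlled with exponent $p$, and the coefficient of $A$
in the new bound is small when $k$ is large.

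\begin{lemma}\label{l.key}
Let $1\le q<p<\infty$ and $k\in\N$ satisfy $p-q\le1/k$, and let $R>0$ and
$0\le A<\infty$. Suppose that $g$ is a bounded lower semicontinuous upper gradient
of $f\in\Lip_0(\Omega)$, and that
\[
A_q(f,g)\le A\qquad\text{and}\qquad|f|\le AR\quad\text{in }X.
\]
Then there are $v\in\Lip_0(\Omega)$ and a bounded lower semicontinuous upper
gradient $h$ of $v$ such that
\[
v(x)=f(x)\qquad\text{and}\qquad
\M_p^{\kappa R}h(x)\le2^kD+72\kappa D^2k^{\frac1p-1}A
\]
at every point $x$ that satisfies \eqref{e.base}.
\end{lemma}

\begin{proof}
Let $\rho$ and $E_\lambda$ be as in Lemma~\ref{l.level}, and put $L=18\kappa DA$.

\smallskip
\textbf{Step 1: $f$ is $L\lambda$-Lipschitz in $X\setminus E_\lambda$ for every
$\lambda\ge1$.}
First,
\begin{equation}\label{e.size}
|f(y)|\le AD\lambda\rho(y),\qquad y\in X\setminus E_\lambda.
\end{equation}
This is clear if $y\in\Omega^c$, and it follows from $|f|\le AR$ if $\rho(y)=R$. At
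the remaining points $\rho(y)=3\delta(y)>0$, and we use \eqref{e.AH} and
Lemma~\ref{l.level}(a).

Now let $y,z\in X\setminus E_\lambda$ be distinct, with $\rho(z)\le\rho(y)$. If
$\rho(y)\le9\kappa d(y,z)$, then \eqref{e.size} gives
\[
|f(y)-f(z)|\le2AD\lambda\rho(y)\le L\lambda\,d(y,z).
\]
If $\rho(y)>9\kappa d(y,z)$, then $d(y,z)<\delta(y)/(3\kappa)$ and
$\rho(z)\ge\rho(y)-3d(y,z)>3d(y,z)$. In particular $y,z\in\Omega$, and \eqref{e.AP}
and Lemma~\ref{l.level}(a) give
$|f(y)-f(z)|\le2AD\lambda\,d(y,z)\le L\lambda\,d(y,z)$.

\smallskip
\textbf{Step 2: Extension and averaging.}
For $j=1,\dots,k$, let $f_j$ be a $2^jL$-Lipschitz function on $X$ that agrees with
$f$ outside $E_{2^j}$. Then $f_j\in\Lip_0(\Omega)$, since $E_{2^j}\subset\Omega$.
By lower semicontinuity and Lemma~\ref{l.level}(a), we have $g\le2^kD$ in
$\Omega\setminus E_{2^j}$. Thus $2^kD+2^jL\one_{E_{2^j}}$ is an upper gradient of
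$f_j$, by Lemma~\ref{l.glue}. Define
\[
v=\frac1k\sum_{j=1}^kf_j\qquad\text{and}\qquad h=2^kD+\frac Lk\,H,
\qquad\text{where}\quad H=\sum_{j=1}^k2^j\one_{E_{2^j}}.
\]
Then $h$ is a bounded lower semicontinuous upper gradient of $v\in\Lip_0(\Omega)$.

\smallskip
\textbf{Step 3: The estimate at $x$.}
Let $x$ satisfy \eqref{e.base}. By Lemma~\ref{l.level}(b), the point $x$ lies in
none of the sets $E_{2^j}$, so $v(x)=f(x)$. A sum of distinct powers of two is at
most twice its largest term, and therefore
$H^p\le2^p\sum_{j=1}^k2^{jp}\one_{E_{2^j}}$. By Lemma~\ref{l.level}(b) and
$p-q\le1/k$,
\[
\M_p^{\kappa R}H(x)\le2\biggl(D\sum_{j=1}^k2^{j(p-q)}\biggr)^{1/p}
\le2(2Dk)^{1/p}\le4Dk^{1/p}.
\]
Hence $\M_p^{\kappa R}h(x)\le2^kD+4DLk^{\frac1p-1}$, which is the asserted bound.
\end{proof}

\section{Pointwise $(p,w)$-Hardy inequalities}\label{s.hardy}

We recall the two hypotheses from \cite[Definitions~4.1 and~7.1]{ELV}. In both of
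them $1\le p<\infty$.

\begin{definition}
The weight $w$ is a \emph{$p$-Poincar\'e weight for $\Omega$} if there are $\CA>0$
and $\nu,\kappa>1$ such that
\begin{equation}\label{e.poincare}
\inf_\gamma\int_\gamma g\,ds\le\CA\,d(x,y)
\bigl(\M_p^{\kappa d(x,y)}g(x)+\M_p^{\kappa d(x,y)}g(y)\bigr)
\end{equation}
whenever $g\ge0$ is bounded and lower semicontinuous and $x,y\in\Omega$ satisfy
$0<d(x,y)<\delta(x)/(3\kappa)$. The infimum is over the curves from $x$ to $y$ of
length at most $\nu d(x,y)$.
\end{definition}

In \cite{ELV} the radii in these two maximal functions are also required to be less
than $\kappa\delta(x)$ and $\kappa\delta(y)$, respectively. This is automatic,
because $d(x,y)<\min\{\delta(x),\delta(y)\}$. All we use about the left-hand side of
\eqref{e.poincare} is that it dominates $|u(x)-u(y)|$ when $g$ is an upper gradient
of $u$.

\begin{definition}
A \emph{pointwise $(p,w)$-Hardy inequality holds in $\Omega$} if there are $\CH>0$
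and $\kappa>1$ such that
\begin{equation}\label{e.hardy}
|u(x)|\le\CH\,\delta(x)\,\M_p^{\kappa\delta(x)}g(x)
\end{equation}
whenever $x\in\Omega$ and $g$ is a bounded upper gradient of $u\in\Lip_0(\Omega)$.
\end{definition}

Both conditions persist when $\kappa$ is increased. We may therefore assume that
they hold with the same $\kappa$, and use this value in Sections~\ref{s.weights}
and~\ref{s.truncation}. We can now prove \cite[Theorem~7.4]{ELV}.

\begin{theorem}\label{t.main}
Let $1\le p_0<p<\infty$. Suppose that $w$ is a semilocally doubling $p_0$-Poincar\'e
weight for $\Omega$ and that a pointwise $(p,w)$-Hardy inequality holds in $\Omega$.
Then a pointwise $(q,w)$-Hardy inequality holds in $\Omega$ for some $q\in(p_0,p)$.
\end{theorem}

\begin{proof}
Since $p>1$, we can choose $k\in\N$ with
\begin{equation}\label{e.k}
72\kappa D^2\CH\,k^{\frac1p-1}\le\tfrac12.
\end{equation}
Take any $q\in(p_0,p)$ with $p-q\le1/k$. We show that \eqref{e.AH} holds with the
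constant $\max\{\CA,2^{k+1}D\CH\}$ for every $u\in\Lip_0(\Omega)$ and every bounded
upper gradient $g$ of $u$. By Lemma~\ref{l.approx}, with $\eps\to0$, we may assume
that $g$ is lower semicontinuous and $\inf g>0$. Then $A=A_q(u,g)$ is finite.

Fix $x\in\Omega$, put $R=\delta(x)$, and rescale $u$ and $g$ so that
$\M_q^{3\kappa R}g(x)=1$. Then $x$ satisfies \eqref{e.base}. For the function
\[
f=\min\{|u|,|u(x)|\}
\]
we have $A_q(f,g)\le A$ and $|f|\le|u(x)|\le AR$. Let $v$ and $h$ be given by
Lemma~\ref{l.key}. Applying \eqref{e.hardy} to this pair and using \eqref{e.k}, we
obtain
\[
|u(x)|=v(x)\le\CH\,\delta(x)\,\M_p^{\kappa R}h(x)
\le\bigl(2^kD\CH+\tfrac12A\bigr)\delta(x).
\]
Since $x$ was arbitrary, $u$ and $g$ satisfy \eqref{e.AH} with the constant
$2^kD\CH+\frac12A$. They satisfy \eqref{e.AP} with the constant $\CA$, by
\eqref{e.poincare} with the exponent $p_0<q$. Consequently
\[
A\le\max\bigl\{\CA,\,2^kD\CH+\tfrac12A\bigr\}.
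\]
As $A$ is finite, we conclude that $A\le\max\{\CA,2^{k+1}D\CH\}$.
\end{proof}

\begin{remark}
One can take $k=\lceil(144\kappa D^2\CH)^{p/(p-1)}\rceil$ in \eqref{e.k}. The
conclusion then holds for every $q\in(p_0,p)$ with $q\ge p-1/k$, and with $3\kappa$
in place of $\kappa$.
\end{remark}

\section{Application to the case $p_0=p$}\label{s.application}

The assumption $p_0<p$ was used only to bound the constant in \eqref{e.AP}. That
constant can also be absorbed by means of Lemma~\ref{l.key}.

\begin{theorem}\label{t.endpoint}
Let $1<p<\infty$. Suppose that $w$ is a semilocally doubling $p$-Poincar\'e weight
for $\Omega$ and that a pointwise $(p,w)$-Hardy inequality holds in $\Omega$. Then a
pointwise $(q,w)$-Hardy inequality holds in $\Omega$ for some $q\in(1,p)$.
\end{theorem}

\begin{proof}
Increase $\CH$ so that $\CH\ge2\CA$, choose $k$ as in \eqref{e.k}, and take
$q\in(1,p)$ with $p-q\le1/k$. Let $u$, $g$ and $A=A_q(u,g)<\infty$ be as in the proof
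of Theorem~\ref{t.main}. The argument there shows that \eqref{e.AH} holds with the
constant $2^kD\CH+\frac12A$. It suffices to prove the same for \eqref{e.AP}, since
then $A\le2^{k+1}D\CH$.

Let $x,y\in\Omega$ with $0<R=d(x,y)<\delta(x)/(3\kappa)$, and rescale so that
$\M_q^{3\kappa R}g(x)+\M_q^{3\kappa R}g(y)=1$. Both $x$ and $y$ then satisfy
\eqref{e.base}. Put
\[
\varphi(t)=\min\{|t-u(y)|,|u(x)-u(y)|\}\qquad\text{and}\qquad
f=\varphi\circ u-\varphi(0).
\]
We have $A_q(f,g)\le A$ and $|f|\le|u(x)-u(y)|\le AR$. Let $v$ and $h$ be given by
Lemma~\ref{l.key}. Since $h$ is bounded and lower semicontinuous,
\eqref{e.poincare} and \eqref{e.k} give
\begin{align*}
|u(x)-u(y)|=v(x)-v(y)&\le\CA R\bigl(\M_p^{\kappa R}h(x)+\M_p^{\kappa R}h(y)\bigr)\\
&\le\bigl(2^kD\CH+\tfrac12A\bigr)d(x,y).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof of the integral $(p,w)$-Hardy inequality in \cite[Theorem~8.2]{ELV} uses
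the Poincar\'e hypothesis only to lower the exponent in \eqref{e.hardy}. By
Theorem~\ref{t.endpoint}, that result also holds for $p_0=p>1$.
\end{remark}

\end{document}
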